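\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\title{\textsc{Conservative Updating without Expected Utility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} \citet{Kovach2021} shows that an expected utility agent satisfies Dynamic Conservatism if and only if each of her posteriors mixes her prior with its Bayesian update. I characterize the same axiom without assuming expected utility, or any form of independence. If the agent reacts to sufficiently many events, her initial preference must be implicitly additive, and each conditional preference depends on just two statistics of an act. The condition on events is the best possible. For maxmin agents the characterization is explicit: the priors form an interval of measures, and ambiguity imposes a sharp positive lower bound on conservatism. A second round of updating restores the sure-thing principle.

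\section{Introduction}

People who receive news often move their beliefs less than Bayes' rule prescribes \citep{Phillips1966,Benjamin2019}. \citet{Kovach2021} gave this tendency a behavioral foundation. His axiom, Dynamic Conservatism, concerns an agent who initially prefers $f$ to $g$ and who would also plan to switch from $g$ to $f$ in the event $A$. It requires her to prefer $f$ once she is told $A$. His main theorem assumes that the initial preference and all conditional preferences are subjective expected utility (SEU). The axiom is then equivalent to
\begin{equation}\label{kovach}
\mu_A=\delta(A)\mu+(1-\delta(A))\B(\mu,A),\qquad \delta(A)\in[0,1],
\end{equation}
where $\mu$ is the prior and $\B(\mu,A)$ is its Bayesian update.

The axiom does not mention probabilities, and I determine its content when the SEU hypothesis is removed. I assume only that the initial preference is continuous and strictly monotone, and that conditional preferences have utility representations.

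For intuition, consider an investor who is indifferent between two portfolios and is then told that a recession is coming. She has no earlier ranking of the two to hold on to. If she reacts to the news at all, she will choose the portfolio that is better in a recession. A conservative agent is thus dynamically consistent \emph{within} each initial indifference class. This gives each class an additive structure, although the structure may vary from class to class.

The main theorem makes this precise. The initial value $v$ of an act $f$ solves
\[
\sum_{s\in S}\phi_s\big(u(f(s)),v\big)=0,
\]
so the surpluses of the act, measured against its own value, balance out. The value after $A$ depends only on $v$ and on the surplus earned inside $A$. Some reaction to news must be assumed, because ignoring all news satisfies Dynamic Conservatism whatever the initial preference. I identify exactly which families of events the agent must react to for the conclusion to follow.

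I then turn to ambiguity. A maxmin agent who does not ignore news can satisfy the axiom only if her priors are the normalizations of all measures between a lower measure $l$ and an upper measure $h$. Her posteriors come from applying \eqref{kovach} to each prior, with a weight on the Bayesian update that is tied to the likelihood of the news. Her degree of conservatism after $A$ is at least $1-l(A)/h(A)$, and this bound is attained. Finally, I show that these departures from additivity cannot survive a second round of updating.

\subsection{Outline and Related Literature}

Section~\ref{model} defines the representation, and Section~\ref{axioms} gives its foundations. Section~\ref{multi} treats ambiguity, Section~\ref{degrees} bounds the degree of conservatism, and Section~\ref{repeat} considers repeated updating. Proofs are in the appendix.

Besides the SEU theorem, \citet{Kovach2021} has a version for incomplete multiple-prior preferences, which still satisfy independence. Later axiomatic work on non-Bayesian updating, such as \citet{Dominiak2023} and \citet{Noor2026}, maintains SEU. For maxmin preferences, \citet{Cheng2022} and \citet{Kovach2024} characterize consequentialist rules, under which the agent fully believes the news. \citet{Epstein2003} and \citet{Hanany2007} obtain dynamic consistency by fixing the information structure or the choice problem. I know of no earlier characterization of Dynamic Conservatism for preferences that violate independence. Deriving separability from a dynamic axiom is in the spirit of \citet{Gul1990} and \citet{Ghirardato2002}.

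The static models that emerge are known. Implicit utility goes back to \citet{Dekel1986} and \citet{Chew1989}. The closest earlier result is due to \citet{Grant2000}, who obtain an implicit additive representation from a static axiom, weak decomposability. Lemma~\ref{additive} is a version of their result. I prove it in full because I need it for a restricted family of events and on the boundary of the domain. The proof rests on \citet{Debreu1960} and \citet{Gorman1968}, and on the passage from local to global additivity studied by \citet{Segal1992} and \citet{Chateauneuf1993}. Intervals of measures are due to \citet{DeRobertis1981}. The corresponding functionals are the duet expectiles of \citet{Bellini2024}, who derive them from a static axiom about disappointment. My contribution is to show that Dynamic Conservatism forces these forms, and to find the conditional preferences that can accompany them.

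\section{Model and Setup}\label{model}

The state space $S$ has $n<\infty$ elements, and every subset is an event. An event is \emph{proper} if it is neither empty nor $S$. Consequences form a convex set $X$, and acts are maps $S\to X$. The act $fAg$ equals $f$ on $A$ and $g$ elsewhere. The primitive is a collection $\{\succsim_A\}$ of preferences over acts, one for each nonempty event. The initial preference $\succsim_S$ is written $\succsim$. I assume that no state is null.\footnote{Under Dynamic Conservatism, acts that differ only on null states are indifferent after every non-null event. Null states can therefore be deleted.}

For vectors, $\xi_A$ is the restriction of $\xi$ to $A$, and $m(A)=\sum_{s\in A}m_s$. Scalars are identified with constant vectors, $\wedge$ and $\vee$ are the coordinatewise minimum and maximum, and $t^{\pm}=\max\{\pm t,0\}$.

A \emph{regular representation} of $\succsim$ is a pair $(u,V)$ such that $V(u\circ f)$ represents $\succsim$, where $K=u(X)\subseteq\R$ is a nondegenerate interval and $V:K^S\to K$ is continuous, is strictly increasing in each coordinate, and satisfies $V(t,\dots,t)=t$. The function $u$ need not be affine. Let $M_v=\{\xi\in K^S:V(\xi)=v\}$, and let $K_s(v)$ be the projection of $M_v$ on coordinate $s$.

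\begin{definition}\label{rep}
A collection admits a \textbf{conservative implicit utility} representation if $\succsim$ has a regular representation $(u,V)$ and the following hold.
\begin{itemize}
\item[(a)] For each $v\in K$ there are continuous, strictly increasing functions $\phi_s(\cdot,v):K_s(v)\to\R$, with $\phi_s(v,v)=0$, such that $\sum_{s}\phi_s(\xi_s,v)=0$ for all $\xi\in M_v$.
\item[(b)] For each proper $A$, the preference $\succsim_A$ is represented by $V_A(u\circ f)$, where
\[
V_A(\xi)=\Phi_A\big(V(\xi),z_A(\xi)\big),\qquad z_A(\xi)=\sum_{s\in A}\phi_s\big(\xi_s,V(\xi)\big),
\]
and $\Phi_A$ is nondecreasing in its second argument.
\item[(c)] $V_A$ is nondecreasing, and is strictly increasing in the coordinates in $A$.
\end{itemize}
\end{definition}

The functions $\phi_s$ determine $V$, because
\begin{equation}\label{sign}
\textstyle\sum_s\phi_s(\xi_s,v)\ \text{ has the sign of }\ V(\xi)-v\qquad\text{for all }\xi\in\prod_sK_s(v).
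\end{equation}
Indeed, if $V(\xi)>v$, the segment from $\xi$ to $\xi\wedge v$ meets $M_v$ at a point below $\xi$. The case $V(\xi)<v$ is symmetric.

\begin{example}\label{ex}
Quality is $H$ or $L$, and a test reads $+$ or $-$. Let $l_s=3$ for $s\in\{(H,+),(L,-)\}$ and $l_s=1$ for the other two states. Set
\[
\phi_s(t,v)=l_s\big[(t-v)^+-2(t-v)^-\big],\qquad V_A=V+\frac{z_A}{2l(A)}.
\]
By Theorems~\ref{bisep} and~\ref{meu} below, this is a conservative implicit utility representation, and all of its preferences are maxmin. A bet paying one util on $H$ and zero on $L$ is initially worth $1/3$. Its surplus on the event $P$ of a positive test is $4/3$, so it is worth $1/2$ after $P$. Applying Bayes' rule to every prior would give $3/5$.
\end{example}

\section{Behavioral Foundations}\label{axioms}

The first axiom replaces the hypothesis that every preference in the collection is SEU, and is implied by it. The second is Kovach's.

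\begin{axiom}[Regularity]
The initial preference has a regular representation, and each $\succsim_A$ is represented by some real-valued function.
\end{axiom}

\begin{axiom}[Dynamic Conservatism]
For each proper $A$, if $f\succsim g$ and $fAg\succsim g$, then $f\succsim_Ag$. If both premises are strict, so is the conclusion.
\end{axiom}

These two axioms can be characterized with no further hypothesis.

\begin{proposition}\label{twosided}
Assume Regularity. Dynamic Conservatism holds at $A$ if and only if $\succsim_A$ is represented by $V_A(u\circ f)$, with
\[
V_A(\xi)=F\big(\xi_A,V(\xi)\big)=G\big(\xi_{A^c},V(\xi)\big).
\]
Here $F$ and $G$ are defined on the values their arguments take, $F$ is nondecreasing in the coordinatewise order, and $G(b,v)\ge G(b',v')$ whenever $b\le b'$ and $v\ge v'$, strictly if $v>v'$.
\end{proposition}

The choice $V_A=V$ always qualifies, so the two axioms alone do not restrict $V$ beyond regularity. The next axiom excludes this kind of inattention. It concerns only two-outcome bets.

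Say that the agent is \emph{responsive at} a proper event $A$ if, whenever $x\succ x'$ and $xAy\sim x'Ay'$,
\begin{equation}\label{resp}
xAy\succ_Ax'Ay'\qquad\text{or}\qquad x'Ay'\succ_{A^c}xAy.
\end{equation}
That is, at least one answer to the question ``did $A$ occur?'' breaks the tie. In model \eqref{kovach}, this fails only if $\delta(A)=\delta(A^c)=1$.

Let $\Sigma_2$ be the set of events $B$ with $2\le|B|\le n-2$. Events $A$ and $B$ \emph{cross} if $A\cap B$, $A\setminus B$, $B\setminus A$ and $(A\cup B)^c$ are all nonempty. A family of events is \emph{rich} if every $B\in\Sigma_2$ is crossed by one of its members.

\begin{axiom}[Responsiveness]
The events at which the agent is responsive form a rich family.
\end{axiom}

Rich families can be small. If $S=\{0,1\}^k$, the $k$ events $\{s:s_i=1\}$ suffice.\footnote{Passing to the complement, assume $|B|\le n/2$. Two states of $B$ differ in some coordinate $i$. Then $B$ meets both of the corresponding halves of $S$, and so contains neither.}

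\begin{theorem}\label{main}
Suppose $n\ge4$ and Responsiveness holds. The following are equivalent:
\begin{itemize}
\item[(i)] The collection satisfies Regularity and Dynamic Conservatism.
\item[(ii)] The collection admits a conservative implicit utility representation.
\end{itemize}
Given $u$, the family $(\phi_s(\cdot,v))_{s\in S}$ is unique up to a positive factor depending only on $v$.

Moreover, if Regularity and (a) are given, then Dynamic Conservatism at $A$ is equivalent to (b) and (c) at $A$, for any $n$ and without Responsiveness.
\end{theorem}

The last sentence contains Kovach's characterization. If $\succsim$ is SEU, then (a) holds with $\phi_s(t,v)=\mu(s)(t-v)$, and $z_A(\xi)=\mu(A)\,(\B(\mu,A)-\mu)\cdot\xi$. By (b), $V_A$ is a function of the prior expectation and the Bayesian expectation. If $\succsim_A$ is also SEU, that function can be taken linear. This gives \eqref{kovach}, with $\delta(A)\le1$ by (b) and $\delta(A)\ge0$ by (c).

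Neither the number of states nor the family of events in Theorem~\ref{main} can be reduced.

\begin{proposition}\label{sharp}
Let $\mathcal R$ be a family of proper events. Suppose that $n=3$ or that $\mathcal R$ is not rich. Then some collection of maxmin preferences satisfies Regularity and Dynamic Conservatism and is responsive at every $A\in\mathcal R$, but violates (a). In this collection, both $\succsim_A$ and $\succsim_{A^c}$ differ from $\succsim$ for every $A\in\mathcal R$.
\end{proposition}

\begin{remark}
Many initial preferences are compatible with the axioms. Suppose (a) holds with functions $\phi_s$ that are defined on $K\times K$ and are $L$-Lipschitz in $v$. Take $V_A=V+\epsilon z_A$, where $0<\epsilon nL<1$. Writing $z_A$ first as a sum over $A$ and then as minus a sum over $A^c$ shows that (c) holds. This collection is responsive at every proper event. The construction covers, for example, the disappointment averse preferences of \citet{Gul1991}.
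\end{remark}

\section{Multiple Beliefs}\label{multi}

A preference is \emph{invariant biseparable} \citep{Ghirardato2004} if it is represented by $I(u\circ f)$, where $u$ is affine and nonconstant and $I:\R^S\to\R$ is nondecreasing and \emph{constant-linear}: $I(\lambda\xi+c)=\lambda I(\xi)+c$ for $\lambda\ge0$ and $c\in\R$. This class includes the Choquet model of \citet{Schmeidler1989}, the $\alpha$-maxmin model, and the \emph{maxmin} model of \citet{Gilboa1989}. In the last, $I(\xi)=\min_{\mu\in\M}\mu\cdot\xi$ for a closed convex set of priors $\M$. Within this class the representation has finitely many parameters.

\begin{theorem}\label{bisep}
Suppose $n\ge4$, Regularity and Responsiveness hold, and every $\succsim_A$ is invariant biseparable. The following are equivalent:
\begin{itemize}
\item[(i)] The collection satisfies Dynamic Conservatism.
\item[(ii)] The preferences share an affine utility $u$, and there are $l,h\in\R^S_{++}$ and, for each proper $A$, numbers $\alpha_A,\beta_A\ge0$ such that (a) and (b) hold with
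\begin{equation}\label{duet}
\phi_s(t,v)=l_s(t-v)^+-h_s(t-v)^-,\qquad V_A=V+\alpha_Az_A^+-\beta_Az_A^-,
\end{equation}
and
\begin{equation}\label{bounds}
\begin{aligned}
\alpha_A\,[l(E)+h(A\setminus E)]&\le1\quad\text{for all }\varnothing\ne E\subseteq A,\\
\beta_A\,[l(E)+h(A\setminus E)]&\le1\quad\text{for all }E\subsetneq A.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

Condition (a) alone would allow any power of $(t-v)^\pm$ in \eqref{duet}. It is the conditional preferences that force the power to be one. Some familiar initial preferences are excluded whatever the conditional preferences may be.

\begin{corollary}\label{choquet}
Suppose $n\ge4$ and Axioms 1--3 hold. If $\succsim$ is a Choquet expected utility preference, then it is SEU.
\end{corollary}

For maxmin preferences, Responsiveness can be replaced by the bare requirement that news changes the agent's preference. Write $\M_A$ for the set of priors of $\succsim_A$, and let $\mu_m=m/m(S)$ for $m\in\R^S_{++}$. Regularity now says that all priors in $\M=\M_S$ have full support. I do not treat sets of priors with differing supports.

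\begin{theorem}\label{meu}
Suppose $n\ge4$, Regularity holds, and every $\succsim_A$ is maxmin. Suppose the proper events $A$ for which both $\succsim_A$ and $\succsim_{A^c}$ differ from $\succsim$ form a rich family. The following are equivalent:
\begin{itemize}
\item[(i)] Dynamic Conservatism holds at every $A\in\Sigma_2$.
\item[(ii)] There are $l,h\in\R^S_{++}$ with $l\le h$ such that
\[
\M=\{\mu_m:l\le m\le h\}.
\]
For each $A\in\Sigma_2$, the preference $\succsim_A$ has the same utility as $\succsim$, and there are $0\le\alpha_A\le\beta_A\le1/h(A)$ such that
\[
\M_A=\conv\Big\{\delta\mu_m+(1-\delta)\B(\mu_m,A):\ l\le m\le h,\ \ \alpha_A\le\frac{1-\delta}{m(A)}\le\beta_A\Big\}.
\]
\end{itemize}
\end{theorem}

The proof shows that (i) implies Responsiveness. If Dynamic Conservatism also holds at events of size $1$ and $n-1$, then Theorem~\ref{bisep} describes the preferences after those events. By Proposition~\ref{sharp}, richness cannot be weakened here either.

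\section{Degrees of Conservatism}\label{degrees}

Following \citet{Kovach2021}, I measure conservatism by the value of a bet on $A$ after $A$ is announced. Define $\delta(A)$ by
\[
V_A(1_A)=\delta(A)V(1_A)+(1-\delta(A)),
\]
where $1_A$ is the indicator of $A$. In model \eqref{kovach} this recovers the weight on the prior, which can be any number in $[0,1]$. Ambiguity narrows the range.

\begin{proposition}\label{lower}
Under the conditions of Theorem~\ref{meu}(ii), every $A\in\Sigma_2$ satisfies
\[
\delta(A)=1-\alpha_Al(A)\ \ge\ 1-\frac{l(A)}{h(A)}.
\]
For every $l\le h$, some such collection attains the bound at all $A\in\Sigma_2$.
\end{proposition}

Hence the agent can fully believe $A$ only if $l=h$ on $A$. In Example~\ref{ex} we have $h=2l$, so the bound is $1/2$, and the example attains it. A bet on a positive test is worth $1/3$ at the outset, and only $2/3$ once the agent is told that the test was positive.

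\section{Repeated Updating}\label{repeat}

An agent who has updated once may receive more news. Her conditional preference then plays the role of an initial preference. Call a collection \emph{strictly responsive} if the first alternative in \eqref{resp} holds at every proper event. In model \eqref{kovach} this means $\delta(A)<1$. Call $\succsim_A$ \emph{consequentialist} if it is indifferent between acts that agree on $A$.

\begin{proposition}\label{twice}
Let $n\ge4$, and let a strictly responsive collection satisfy Regularity and Dynamic Conservatism. Suppose each $\succsim_A$ is either consequentialist or the initial preference of some collection satisfying Axioms 1--3. Then $\succsim$ is represented by $\sum_sw_s(u(f(s)))$, with each $w_s$ continuous and strictly increasing. If $\succsim$ is invariant biseparable, it is SEU.
\end{proposition}

Conversely, a preference of this form can be updated any number of times. The rule $V_A=\sum_{s\in A}w_s+\frac12\sum_{s\notin A}w_s$ satisfies Dynamic Conservatism, is strictly responsive, and preserves the additive form.

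\appendix
\section{Proofs}

\subsection{Preliminary Results}

Let $g$ be continuous and strictly increasing on a product of open intervals indexed by a finite set $T$. A set $A\subseteq T$ is \emph{separable} if, for all values $a,a'$ of the coordinates in $A$, the sign of $g(a,c)-g(a',c)$ does not depend on the remaining coordinates $c$. Two sets \emph{overlap} if they intersect and neither contains the other. I use two classical theorems.
\begin{itemize}
\item[] \textbf{\citet{Gorman1968}.} If separable sets $A$ and $B$ overlap, then $A\cup B$, $A\cap B$, $A\setminus B$ and $A\triangle B$ are separable.
\item[] \textbf{\citet{Debreu1960}.} If $|T|\ge3$ and every subset is separable, then $g$ is a strictly increasing transformation of $\sum_{s\in T}\psi_s$, with each $\psi_s$ a continuous, strictly increasing function of coordinate $s$.
\end{itemize}
The first lemma is a special case of Gorman's analysis of utility trees.

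\begin{lemma}\label{comb}
Suppose $|T|\ge3$ and every $B\subset T$ with $1<|B|<|T|$ overlaps some separable set. Then every subset of $T$ is separable.
\end{lemma}

\begin{proof}
Write $s\approx t$ if $\{s,t\}$ is separable. Singletons are separable, and symmetric differences give transitivity, so $\approx$ is an equivalence relation. By taking unions, every subset of a class is separable. It remains to show that there is only one class.

Suppose not. Since $T$ is separable, there is a minimal separable set $D$ that meets two classes, and $|D|\ge3$. This set has a separable proper subset with at least two elements. If $D=T$, take any separable set that overlaps a pair. If $D\ne T$, take a separable $A$ overlapping $D$ and use the larger of $D\cap A$ and $D\setminus A$. By minimality, this subset lies in a class $C$.

Now $B=D\cap C$ satisfies $1<|B|<|T|$, so it overlaps a separable set $A'$. If $A'\subseteq D$, then $A'$ is a proper subset of $D$ meeting two classes, which is impossible. Otherwise $A'$ overlaps $D$. Then $D\cap A'$ and $D\setminus A'$ are separable proper subsets of $D$ that meet $C$. Both lie in $C$ by minimality, so $D\subseteq C$, a contradiction.
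\end{proof}

Fix a regular representation. Call $M_v$ \emph{additive} if (a) holds at the level $v$. If $v$ is an endpoint of $K$, then $M_v$ is a single point and is trivially additive. For $v\in\inte K$, let $M^\circ=M_v\cap(\inte K)^S$, and let $J_s$ be its projection on coordinate $s$. A \emph{chart} at $\xi\in M^\circ$ is a family of continuous, strictly increasing functions $\psi_s$, each defined near $\xi_s$, such that $\sum_s\psi_s(\zeta_s)=0$ for all $\zeta\in M_v$ near $\xi$. A chart at $\xi$ is also a chart at all nearby points of $M^\circ$.

\begin{lemma}\label{charts}
Let $n\ge3$ and $v\in\inte K$.
\begin{itemize}
\item[(i)] For each state $q$, the set $M^\circ$ is locally the graph of a continuous, strictly decreasing function giving $\xi_q$ in terms of the other coordinates.
\item[(ii)] $M^\circ$ and its slices $\{\xi\in M^\circ:\xi_s=t\}$ are connected, and $M^\circ$ is dense in $M_v$. Thus $J_s$ is an open interval whose closure contains $K_s(v)$.
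\item[(iii)] If $\psi$ and $\chi$ are charts at $\xi$, then $\chi_s=\lambda\psi_s+d_s$ near $\xi_s$, with $\lambda>0$ independent of $s$.
\item[(iv)] If $M_v$ is additive, the functions $\phi_s(\cdot,v)$ are unique up to a common positive factor.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from continuity, strict monotonicity and the intermediate value theorem.

(ii) Both $M^\circ$ and its slices are level sets of continuous, strictly increasing functions on powers of $\inte K$. Identify $\inte K$ with $\R$ by an increasing homeomorphism. For each $\eta$ on the segment between two points of such a level set, there is a unique scalar $t(\eta)$ with $\eta+t(\eta)$ in the set. This scalar is continuous in $\eta$, which gives a path between the two points.

For density, take a nonconstant $\xi\in M_v$. It has coordinates on both sides of $v$. So for $\epsilon\in(0,1)$,
\[
V\big(\xi-\epsilon(\xi-v)^+\big)<v<V\big(\xi+\epsilon(\xi-v)^-\big).
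\]
The open segment between these two points lies in $(\inte K)^S$ and meets $M_v$. Let $\epsilon\to0$.

(iii) Subtract constants so that all components vanish at $\xi$, and put $k_s=\chi_s\circ\psi_s^{-1}$. By (i), $M_v$ coincides near $\xi$ with the zero set of $\sum_s\psi_s$. Hence $\sum_sk_s(t_s)=0$ for all small $(t_s)$ with $\sum_st_s=0$. Taking two nonzero coordinates gives $k_s(t)=-k_r(-t)$ for $s\ne r$. As $n\ge3$, all the $k_s$ equal one odd function $k$ near zero. Taking three nonzero coordinates gives $k(t+t')=k(t)+k(t')$. Being continuous, $k$ is linear near zero.

(iv) Two such families are charts at every point of $M^\circ$. The constants in (iii) are locally constant on $M^\circ$, hence constant. Evaluating at $(v,\dots,v)$ gives $d_s=0$. So the families are proportional on the $J_s$ and, by continuity, on the $K_s(v)$.
\end{proof}

Given an event $A$, write profiles as $(a,b)\in K^A\times K^{A^c}$. Say that $M_v$ has the \emph{exchange property} at $A$ if
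\[
(a,b),\ (a',b),\ (a,b')\in M_v\quad\Longrightarrow\quad(a',b')\in M_v.
\]
This condition is symmetric in $A$ and $A^c$. By \eqref{sign}, an additive $M_v$ has it at every proper event.

\begin{lemma}\label{additive}
If $n\ge4$ and $M_v$ has the exchange property at every member of a rich family, then $M_v$ is additive.
\end{lemma}

\begin{proof}
We may assume $v\in\inte K$.

\textbf{Step 1: charts exist.} Fix $\xi\in M^\circ$ and a state $q$, and put $T=S\setminus\{q\}$. Near $\xi$, the set $M_v$ is the graph of a function $g$ on an open box $U\subseteq\R^T$. Let $A\subset T$ have the exchange property, and suppose $g(a,c)=g(a',c)=t$. For any $c'$, put $t'=g(a,c')$. The points $(a,c,t)$, $(a',c,t)$ and $(a,c',t')$ lie in $M_v$, so $g(a',c')=t'$. Thus $g(a,\cdot)-g(a',\cdot)$ vanishes everywhere or nowhere. By connectedness its sign is constant, so $A$ is separable for $-g$.

Each $B\subset T$ with $1<|B|<|T|$ is in $\Sigma_2$, so it is crossed by an event $A$ with the exchange property. Passing to the complement if necessary, we have $q\notin A$. Then $A$ is separable and overlaps $B$. By Lemma~\ref{comb} and Debreu's theorem,
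\[
\sum_{s\in T}\psi_s(y_s)=-\psi_q(g(y))\qquad(y\in U),
\]
where all the $\psi_s$ are strictly increasing and those with $s\in T$ are continuous. The function $\psi_q$ maps the open interval $g(U)$ onto an interval, so it is continuous too. This is a chart.

\textbf{Step 2: gluing.} Fix $s$ and $t\in J_s$. By Lemma~\ref{charts}(iii) and connectedness of the slice, the $s$-components of all charts at points with $\xi_s=t$ agree near $t$ up to positive affine transformations. By Lemma~\ref{charts}(i), such a component is also the $s$-component of a chart over every $t'$ near $t$. So $J_s$ is covered by open intervals carrying functions that are locally positive affine transformations of each other on overlaps. Overlaps are intervals, so the coefficients are constant on each. Rescale these functions one after another along a chain of intervals covering $J_s$. This gives a continuous, strictly increasing $\theta_s:J_s\to\R$ that is locally a positive affine transformation of the $s$-component of every chart.

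Near each of its points, $M^\circ$ therefore satisfies an equation $\sum_s\lambda_s\theta_s(\xi_s)=d$, with $\lambda_s>0$ and $\sum_s\lambda_s=1$. By Lemma~\ref{charts}(iii) the coefficients are unique. They are thus locally constant, and hence constant, on $M^\circ$. Put $\phi_s=\lambda_s(\theta_s-\theta_s(v))$. Then $\sum_s\phi_s$ vanishes on $M^\circ$. By the argument for \eqref{sign}, it vanishes nowhere else in $\prod_sJ_s$.

\textbf{Step 3: the boundary.} Extend $\phi_s$ to $K_s(v)$ by monotone limits. Suppose some $\phi_s(\xi_s)$ is infinite for a point $\xi\in M_v$. Since $\xi$ is a limit of points of $M^\circ$, there are states $s,r$ with $\phi_s(\xi_s)=+\infty$ and $\phi_r(\xi_r)=-\infty$. For any $w\in\prod_{j\ne s,r}J_j$, we can then let $y_s\to\xi_s$ and $y_r\to\xi_r$ while keeping $(y_s,y_r,w)\in M^\circ$. Hence $V(\xi_s,\xi_r,w)=v$ for all such $w$, contradicting strict monotonicity. So the extensions are finite, continuous and strictly increasing. By density their sum vanishes on $M_v$.
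\end{proof}

\begin{lemma}\label{power}
Let $n\ge3$, and let $V:\R^S\to\R$ be strictly increasing and constant-linear. If $M_0\subset\R^S$ is additive, then $\phi_s=\phi_s(\cdot,0)$ has the form
\[
\phi_s(t)=l_s(t^+)^\rho-h_s(t^-)^\rho\qquad(t\in\R),
\]
with $l,h\in\R_{++}^S$ and $\rho>0$, and $V(\xi)$ solves $\sum_s\phi_s(\xi_s-v)=0$. If $n\ge4$, it suffices that the restriction of $V$ to $K^S$ satisfy (a) for some nondegenerate interval $K$.
\end{lemma}

\begin{proof}
A nondecreasing constant-linear function is Lipschitz. By homogeneity and strict monotonicity, $V$ tends to $\pm\infty$ with any one coordinate, so $K_s(0)=\R$. For $\lambda>0$ we have $\lambda M_0=M_0$, so Lemma~\ref{charts}(iv) gives $\phi_s(\lambda t)=k(\lambda)\phi_s(t)$. The function $k$ is multiplicative and strictly increasing, so $k(\lambda)=\lambda^\rho$ with $\rho>0$. The equation for $V$ holds because $\xi-V(\xi)\in M_0$.

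For the last claim, any finite set of points can be moved into $K^S$ by a map $\xi\mapsto\lambda\xi+c$. So $M_0$ inherits the exchange property at all proper events, and Lemma~\ref{additive} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{twosided}}

\begin{proof}
Assume the axiom at $A$. Acts with the same utility profile are then indifferent after $A$, so $\succsim_A$ has a representation $V_A(u\circ f)$. Let $V(\xi)\ge V(\zeta)$. If $\xi_A\ge\zeta_A$, then $\xi A\zeta\ge\zeta$, so $V_A(\xi)\ge V_A(\zeta)$. If $\xi_{A^c}\le\zeta_{A^c}$, then $V(\xi A\zeta)\ge V(\xi)$, so again $V_A(\xi)\ge V_A(\zeta)$, strictly if $V(\xi)>V(\zeta)$. Hence $F$ and $G$ are well defined and have the stated properties.

Conversely, suppose $v:=\min\{V(\xi),V(\xi A\zeta)\}\ge V(\zeta)$. The segment from $\xi A\zeta$ to $\xi\wedge\zeta$ contains a point $\eta\in M_v$. Since $\eta\le\xi A\zeta$,
\[
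V_A(\xi)\ge F(\eta_A,v)=G(\eta_{A^c},v)\ge V_A(\zeta).
\]
The last inequality is strict if $v>V(\zeta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{exchange}
Assume Regularity and Dynamic Conservatism. If the agent is responsive at $A$, then every $M_v$ has the exchange property at $A$. If the first alternative in \eqref{resp} always holds at $A$, then $V_A$ is strictly increasing in $\xi_A$ on $M_v$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{twosided} to $A$ and to $A^c$. On $M_v$, each of $V_A(a,b)$ and $V_{A^c}(a,b)$ is a function of $a$ alone, and also a function of $b$ alone. The first is nondecreasing in $a$ and the second is nonincreasing in $a$. Put $D=V_A-V_{A^c}$.

I claim that $D$ is strictly increasing in $a$ on $M_v$. Let $(a,b),(\tilde a,\tilde b)\in M_v$ with $a\ge\tilde a$ and $a\ne\tilde a$. By the intermediate value theorem there are constants $d,\tilde d$ with $(a,d),(\tilde a,\tilde d)\in M_v$, and then constants $c,\tilde c$ with $(c,d),(\tilde c,\tilde d)\in M_v$. These replacements change neither $V_A$ nor $V_{A^c}$. Strict monotonicity of $V$ gives $d<\tilde d$ and $c>\tilde c$. Applying \eqref{resp} to these two bets proves the claim, and also the last sentence of the lemma.

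Now let $(a,b),(a',b),(a,b')\in M_v$, and suppose $V(a',b')>v$. Since $V(a\wedge a',b')\le v$, some $a''\le a'$ with $a''\ne a'$ satisfies $(a'',b')\in M_v$. Then
\[
D(a'',b')=D(a,b')=D(a,b)=D(a',b),
\]
contradicting the claim. If $V(a',b')<v$, argue in the same way with $a\vee a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under (i) and Responsiveness, Lemmas~\ref{exchange} and~\ref{additive} give (a). Uniqueness is Lemma~\ref{charts}(iv). Since (ii) includes Regularity, it remains to prove the last sentence of the theorem. So assume Regularity and (a). Then $z_A+z_{A^c}=0$, and \eqref{sign} shows that
\begin{equation}\label{within}
V(\xi A\zeta)-v\ \text{ has the sign of }\ z_A(\xi)-z_A(\zeta)\qquad\text{for }\xi,\zeta\in M_v.
\end{equation}

Suppose Dynamic Conservatism holds at $A$. By \eqref{within}, on each $M_v$ the inequality $z_A(\xi)\ge z_A(\zeta)$ implies $V_A(\xi)\ge V_A(\zeta)$. This is (b). If $\xi\ge\zeta$, both premises of the axiom hold, and both are strict if $\xi_A\ne\zeta_A$. This is (c).

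Conversely, assume (b) and (c). First take $\xi,\zeta$ that agree on $A$ or agree on $A^c$, with $V(\xi)\ge V(\zeta)$. Choose $\eta$ on the segment from $\xi$ to $\xi\wedge\zeta$ with $V(\eta)=V(\zeta)$. It agrees with $\zeta$ on the same event, so $z_A(\eta)=z_A(\zeta)$. Therefore
\begin{equation}\label{fibre}
V_A(\xi)\ge V_A(\eta)=V_A(\zeta),
\end{equation}
strictly if $\xi$ and $\zeta$ agree on $A^c$ and $V(\xi)>V(\zeta)$.

Now take any $\xi,\zeta$ with $V(\xi)\ge V(\zeta)$ and $V(\xi A\zeta)\ge V(\zeta)$.

\textbf{Case 1: $V(\xi A\zeta)\le V(\xi)$.} Two applications of \eqref{fibre} give $V_A(\xi)\ge V_A(\xi A\zeta)\ge V_A(\zeta)$.

\textbf{Case 2: $V(\xi A\zeta)>V(\xi)$.} Choose $\eta$ on the segment from $\xi A\zeta$ to $\zeta$ with $V(\eta)=V(\xi)$. As $\xi A\eta=\xi A\zeta$, \eqref{within} gives $z_A(\xi)>z_A(\eta)$. By (b) and \eqref{fibre}, $V_A(\xi)\ge V_A(\eta)\ge V_A(\zeta)$.

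In both cases the last inequality is strict when both premises are.
\end{proof}

\subsection{Proof of Proposition~\ref{sharp}}

\begin{proof}
Take $X=\R$ with $u$ the identity, and let $\bar\xi_A$ be the average of $\xi$ over $A$. Suppose $V$ is maxmin with full-support priors and depends on $\xi_A$ only through $\bar\xi_A$. For small $\epsilon>0$, the functionals
\[
V_A=(1-\epsilon)V+\epsilon\bar\xi_A,\qquad V_{A^c}=(1+\epsilon)V-\epsilon\bar\xi_A
\]
are maxmin with full-support priors. They differ from $V$ and make the agent responsive at $A$. Dynamic Conservatism holds at $A$, because its second premise says $\bar\xi_A\ge\bar\zeta_A$. It also holds at $A^c$. If $\bar\xi_A\le\bar\zeta_A$, the conclusion follows from the first premise. Otherwise $V_{A^c}(\xi)\ge V_{A^c}(\zeta A\xi)\ge V_{A^c}(\zeta)$, by monotonicity and the second premise. Strict premises give strict conclusions throughout.

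If $n=3$, let $V$ be the minimum of the expectations under $(\frac13,\frac13,\frac13)$ and $(\frac16,\frac13,\frac12)$. Apply the construction to each singleton. This $V$ is not differentiable at $(1,-2,1)\in M_0$.

If no member of $\mathcal R$ crosses some $B\in\Sigma_2$, let
\[
V(\xi)=\min_{\pi\in\{1/3,\,2/3\}}\ \pi\bar\xi_B+(1-\pi)\bar\xi_{B^c}.
\]
For $A\in\mathcal R$, one member of the pair $\{A,A^c\}$ lies within $B$ or within $B^c$. Apply the construction to one such member of each pair, and put $V_E=V$ at all remaining events $E$. This $V$ is not differentiable where $\bar\xi_B=\bar\xi_{B^c}=0$.

In both cases $V$ fails to be differentiable at some point of $M_0$ with no zero coordinate. If (a) held, Lemma~\ref{power} and the implicit function theorem would make it differentiable there.
\end{proof}

\subsection{Proof of Theorem~\ref{bisep} and Corollary~\ref{choquet}}

\begin{proof}[Proof of Theorem~\ref{bisep}]
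Assume (i). Dynamic Conservatism makes all the preferences rank constant acts alike, so their affine utilities can be taken equal. Let $V$ and $V_A$ be their constant-linear functionals. The axioms are invariant under the maps $\xi\mapsto\lambda\xi+c$ with $\lambda>0$, so we may take $K=\R$.

By Theorem~\ref{main} and Lemma~\ref{power}, $\phi_s(t,v)=\phi_s(t-v)$ has the power form, with some exponent $\rho$. On $M_0$ we have $V_A=\Phi(z_A)$ with $\Phi$ nondecreasing, and homogeneity gives $\Phi(\lambda^\rho z)=\lambda\Phi(z)$. Hence, on all of $\R^S$,
\[
V_A=V+\Phi(z_A),\qquad\Phi(z)=\alpha_A(z^+)^{1/\rho}-\beta_A(z^-)^{1/\rho},\qquad\alpha_A,\beta_A\ge0.
\]
For $a\in\R^A$, define the nondecreasing function $\Theta_a(t)=\Phi\big(\sum_{s\in A}\phi_s(a_s+t)\big)$. With $v=V(a,b)$,
\[
V_A(a,b)=v+\Theta_a(-v)=v+\Phi\Big(-\sum_{s\notin A}\phi_s(b_s-v)\Big).
\]
The second expression shows that $V_A$ is strictly increasing in $a$. As $b$ increases through the constants, $v$ increases through all of $\R$. So the first expression shows that
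\begin{equation}\label{lip}
\text{(c) holds at }A\iff\Theta_a\text{ is 1-Lipschitz for every }a\in\R^A.
\end{equation}

By Responsiveness, some $A\in\Sigma_2$ has $(\alpha_A,\beta_A)\ne(0,0)$. Suppose $\alpha_A>0$; the other case follows by reversing signs. If $\rho>1$, choose $a$ with no zero coordinate and $\sum_{s\in A}\phi_s(a_s)=0$. Then $\Theta_a(t)-\Theta_a(0)$ has exact order $t^{1/\rho}$ as $t\downarrow0$. If $\rho<1$, let $a$ have one coordinate $0$ and the others $1$. Then $\Theta_a(t)-\Theta_a(0)$ has exact order $t^\rho$. Both cases contradict \eqref{lip}. So $\rho=1$, which gives \eqref{duet}.

For $\rho=1$ and any proper $A$, the function $\Theta_a$ is piecewise linear. Away from its breakpoints, let $E=\{s\in A:a_s+t>0\}$. The slope is $\alpha_A[l(E)+h(A\setminus E)]$ where the argument of $\Phi$ is positive, and $\beta_A[l(E)+h(A\setminus E)]$ where it is negative. As $a$ varies, the first case occurs for exactly the sets $E\ne\varnothing$, and the second for exactly the sets $E\ne A$. So by \eqref{lip}, (c) is equivalent to \eqref{bounds}. This proves (ii).

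The same equivalence shows that (ii) gives (a)--(c), and hence (i). This direction does not use Responsiveness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{choquet}]
By Theorem~\ref{main}, Lemma~\ref{power} applies. For each $s$ there is then $\xi\in M_0$ with $\xi_s=0$ and all coordinates distinct. A Choquet integral is linear near such a point. By Lemma~\ref{charts}(iii), $\phi_s$ is linear near zero. Hence $\rho=1$ and $l=h$, so $V$ is linear.
\end{proof}

\subsection{Proof of Theorem~\ref{meu} and Proposition~\ref{lower}}

\begin{lemma}\label{auto}
Let a collection of maxmin preferences satisfy Regularity and Dynamic Conservatism. Suppose $A$ and $B$ cross, and $\succsim_A$, $\succsim_{A^c}$ and $\succsim_B$ all differ from $\succsim$. Then the agent is responsive at $A$.
\end{lemma}

\begin{proof}
As above, take a common utility and $K=\R$. For a proper event $E$, define $\tau_E:\R^E\to\R$ by $V(e,-\tau_E(e))=0$. This function is strictly increasing, positively homogeneous and concave, hence continuous and superadditive. By Proposition~\ref{twosided}, for $\xi\in M_0$,
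\[
V_E(\xi)=G\big(-\tau_E(\xi_E),0\big)=F\big(-\tau_{E^c}(\xi_{E^c}),0\big).
\]
By homogeneity there are therefore nonnegative constants such that
\begin{equation}\label{tau}
V_E=\gamma_E\tau_E^+-\gamma_E'\tau_E^-=\kappa_E\tau_{E^c}^--\kappa_E'\tau_{E^c}^+\qquad\text{on }M_0.
\end{equation}
Also $V_E=V$ if and only if $\gamma_E=\gamma'_E=0$. I first show that $\gamma_A'>0$. Suppose instead that $\gamma'_A=0$. Then $\gamma_A>0$, and $V_A\ge V$ everywhere. Let
\[
Z=\{\xi\in\R^S:\tau_A(\xi_A)=\tau_{A^c}(\xi_{A^c})=0\}.
\]

\textbf{Step 1: $Z\subseteq M_0$, and $V$ is differentiable at no point of $Z$.} Let $\xi=(a,b)\in Z$. For $\epsilon>0$, choose $t$ with $\xi^\epsilon=(a+\epsilon,b-t)\in M_0$. By \eqref{tau},
\[
0<\gamma_A\tau_A(a+\epsilon)=V_A(\xi^\epsilon)=-\kappa_A\tau_{A^c}(b-t).
\]
So $t>0$, $\kappa_A>0$, and $V_A(\xi^\epsilon)\to0$ as $\epsilon\to0$. By superadditivity, $V_A(\xi^\epsilon)$ is at least $\gamma_A\tau_A(1)\epsilon$ and at least $\kappa_A\tau_{A^c}(1)t$. Thus, for a constant $C>0$,
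\begin{equation}\label{kink}
(V_A-V)(\xi^\epsilon)\ge C\|\xi^\epsilon-\xi\|.
\end{equation}
It follows that $\xi^\epsilon\to\xi$ and $V(\xi)=V_A(\xi)=0$. Let $p$ be a supergradient of $V_A$ at $\xi$. Then $V(\zeta)\le V_A(\zeta)\le p\cdot(\zeta-\xi)$ for all $\zeta$. If $V$ were differentiable at $\xi$, its gradient would be $p$. Then $(V_A-V)(\zeta)=o(\|\zeta-\xi\|)$, contradicting \eqref{kink}.

\textbf{Step 2: $V$ is differentiable at some point of $Z$.} Suppose $\gamma_B>0$; if only $\gamma'_B>0$, use the primed constants and the region $\tau_B<0$. By \eqref{tau}, the function $H=\gamma_B\tau_B+\kappa_B\tau_{B^c}$ vanishes on $M_0\cap\{\tau_B>0\}$.

For any $s\in A$ and $r\in A^c$, the equations defining $Z$ can be solved uniquely and continuously for $\xi_s$ and $\xi_r$. So $Z$ is a graph over $\R^{S\setminus\{s,r\}}$. Since $A$ and $B$ cross, we can choose both states outside $B$, or both inside $B$. Hence the projections of $Z$ to $\R^B$ and to $\R^{B^c}$ are continuous, open and onto.

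By Mazur's theorem, a finite concave function on a Euclidean space is differentiable on a dense $G_\delta$ set \citep[Theorem 1.20]{Phelps1993}. The preimage of such a set under a continuous open map is a dense $G_\delta$. Baire's theorem, applied to the closed set $Z$, therefore gives $\xi\in Z$ with $\tau_B(\xi_B)>0$ at which $H$ is differentiable. Its gradient $p$ satisfies $p(S)\ge\gamma_B\tau_B(1)>0$. For $\zeta$ near $\xi$ we have $H(\zeta-V(\zeta))=0$. As $V$ is Lipschitz, this yields
\[
V(\zeta)=p\cdot(\zeta-\xi)/p(S)+o(\|\zeta-\xi\|).
\]

\textbf{Step 3: conclusion.} Steps 1 and 2 contradict each other, so $\gamma_A'>0$. By symmetry, $\gamma'_{A^c}>0$. Take indifferent bets $(c,d)$ and $(c',d')$ with $c>c'$, translated to lie in $M_0$. Then $d<d'$. At a bet $(c,d)\in M_0$ we have $\tau_A=-d$ and $\tau_{A^c}=-c$. If $d'>0$, then \eqref{tau} gives $V_A(c,d)>V_A(c',d')$. Otherwise $d<0$, so $c>0$, and \eqref{tau} gives $V_{A^c}(c',d')>V_{A^c}(c,d)$.
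\end{proof}

\begin{proof}[Proof of Theorem~\ref{meu}]
Replace $\succsim_A$ by $\succsim$ for $A\notin\Sigma_2$. This does not affect richness, since only members of $\Sigma_2$ cross anything.

First suppose \eqref{duet} holds with $l\le h$ and $0\le\alpha_A\le\beta_A\le1/h(A)$. I show that $V$ and $V_A$ are the minima over the sets in (ii). It suffices to consider $\xi\in M_0$. For $l\le m\le h$ we have $m_s\xi_s\ge\phi_s(\xi_s,0)$, so $\mu_m\cdot\xi\ge0$. Let $1-\delta=c\,m(A)$ with $c\in[\alpha_A,\beta_A]$. Then $\delta\in[0,1]$, and
\[
\big(\delta\mu_m+(1-\delta)\B(\mu_m,A)\big)\cdot\xi=\delta\,\mu_m\cdot\xi+c\sum_{s\in A}m_s\xi_s\ \ge\ c\,z_A(\xi)\ \ge\ V_A(\xi).
\]
All these inequalities are equalities if $m_s=l_s$ where $\xi_s\ge0$, $m_s=h_s$ elsewhere, and $c$ is $\alpha_A$ or $\beta_A$ according to the sign of $z_A(\xi)$. Both sets in (ii) are compact and convex, and such a set is determined by its minimum functional. So (ii) is equivalent to \eqref{duet} on $\Sigma_2$ with these restrictions on the parameters.

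The restrictions imply \eqref{bounds}, so (ii) implies (i) by the proof of Theorem~\ref{bisep}.

Now assume (i). Each member of the given rich family that lies in $\Sigma_2$ is crossed by another member. Lemma~\ref{auto} therefore gives Responsiveness, and Theorem~\ref{bisep} gives \eqref{duet} and \eqref{bounds}. Taking $E=\varnothing$ in \eqref{bounds} gives $\beta_A\le1/h(A)$.

Consider a point of $M_0$ whose only zero coordinate is $s$. Near it, $\{V\ge0\}$ is the set where $\phi_s(\xi_s,0)$ plus a nonzero linear function of the other coordinates is nonnegative. This set is convex, so $l_s\le h_s$. Finally, for $A\in\Sigma_2$ there is a point of $M_0$ with no zero coordinate at which $z_A=0$. Near it, $M_0$ is a hyperplane on which $z_A$ is linear and nonconstant, and $V_A=\alpha_Az_A^+-\beta_Az_A^-$. Concavity of $V_A$ gives $\alpha_A\le\beta_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
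Let $v=V(1_A)\in(0,1)$. Then $z_A(1_A)=l(A)(1-v)>0$, so $V_A(1_A)=v+\alpha_Al(A)(1-v)$. Hence $\delta(A)=1-\alpha_Al(A)$. The bound follows from $\alpha_A\le1/h(A)$, and is attained by $\alpha_A=\beta_A=1/h(A)$.
\end{proof}

\subsection{Proof of Proposition~\ref{twice}}

\begin{proof}
I show that every two-state event $P$ is separable for $V$ on $(\inte K)^S$. Choose distinct states $r,q\notin P$, and let $A=S\setminus\{q\}$. Fix $a,a'\in(\inte K)^P$, and put
\[
\Omega=(\inte K)^{S\setminus P},\qquad E=\{c\in\Omega:V(a,c)=V(a',c)\}.
\]
The set $E$ is closed in the connected set $\Omega$. It suffices to show that it is open, for then $V(a,\cdot)-V(a',\cdot)$ has constant sign.

By Theorem~\ref{main}, $V$ satisfies (a). The exchange property at $P$ then makes $E$ a union of level sets of $V(a,\cdot)$. By Dynamic Conservatism, $V$ and $V_A$ rank profiles that agree off $A$ in the same way. Hence also $E=\{c\in\Omega:V_A(a,c)=V_A(a',c)\}$. Take $c\in E$.

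\textbf{Case 1: $\succsim_A$ is consequentialist.} Varying $c_q$ keeps us in $E$, and moves $V(a,\cdot)$ over a neighborhood of $V(a,c)$. So $E$ contains a neighborhood of $c$.

\textbf{Case 2: $\succsim_A$ is the initial preference of a collection satisfying Axioms 1--3.} Its utility over consequences is a strictly increasing transformation of $u$. This transformation maps an interval onto an interval, so it is a homeomorphism. We may therefore take $(u,V_A)$ to be a regular representation. By Theorem~\ref{main} it satisfies (a), so $E$ is also a union of level sets of $V_A(a,\cdot)$. Move through $c$ along a curve that raises $c_r$, lowers $c_q$ and keeps $V(a,\cdot)$ constant. This curve lies in $E$, and $V_A(a,\cdot)$ increases strictly along it by Lemma~\ref{exchange}. Again $E$ contains a neighborhood of $c$.

So all pairs are separable, and by Gorman's theorem all events are. By Debreu's theorem,
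\[
\sum_sw_s(\xi_s)=\sum_sw_s(V(\xi))\qquad\text{on }(\inte K)^S.
\]
Let one coordinate tend to an endpoint belonging to $K$, with the others fixed. Then $V(\xi)$ tends to a point of $\inte K$. So each $w_s$ has a finite limit at that endpoint, and the identity extends to $K^S$.

Finally, suppose $\succsim$ is invariant biseparable. Take $u$ affine, and let $\phi_s$ be given by Lemma~\ref{power}. For every $v\in\inte K$, Lemma~\ref{charts}(iii) shows that $w_s$ is a positive affine transformation of $\phi_s(\cdot-v)$ near $v$. So $w_s$ has a finite positive derivative at some $v'\in\inte K$. Applying the same fact at $v'$, we see that $\phi_s$ has a finite positive derivative at zero. Hence $\rho=1$ and $l=h$, and $V$ is linear.
\end{proof}

\end{document}
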